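\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{question}[theorem]{Question}
\newtheorem{assnot}[theorem]{Assumption-Notation}
\theoremstyle{definition}
\newtheorem{defn}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{construction}[theorem]{Construction}
\makeatletter
\let\c@equation\c@theorem
\makeatother
\renewcommand{\theequation}{\thetheorem}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Tor}{Tor}
\DeclareMathOperator{\ann}{ann}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\GK}{GKdim}
\newcommand{\kk}{\Bbbk}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\op}{\mathrm{op}}
\newcommand{\ang}[1]{\langle #1\rangle}
\newcommand{\ba}{\mathbf{a}}
\newcommand{\bt}{\mathbf{t}}
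\newcommand{\bd}{\mathbf{d}}

\title{Idealizers and the second layer condition}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $B$ be a prime noetherian algebra with a normal element $z$, let $\sigma$ be the automorphism induced by $z$, and let $R$ be an idealizer subring of $B$ at a principal left ideal $I$. Under suitable hypotheses, we show that Jategaonkar's second layer conditions for $R$ are decided by the transversality of the translates $\sigma^n(I)$: by a condition on $\Hom$ on the left, and by a condition on $\Tor$ on the right.

It follows that the second layer condition is not left-right symmetric, and that it does not imply the strong second layer condition. The counterexamples are finitely generated noetherian domains of GK-dimension $2$ and $4$, over any field of characteristic $0$. With a third example, they show that the four one-sided conditions satisfy no implications other than the trivial ones.
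\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{INTRO}

The theory of localization in noncommutative noetherian rings is built on Jategaonkar's \emph{second layer condition} \cite{Jat}. This condition rules out a particular kind of essential extension. When it holds, modules can be analyzed by following links between prime ideals, there are criteria for localizing at cliques, and the powers of the Jacobson radical intersect in zero; see \cite[Chapters~12--14]{GW}. The condition comes in an ordinary and a strong form, and each form has a left-hand and a right-hand version. In this paper we determine how these four conditions are related.

We first recall the definitions. A ring is \emph{noetherian} if it is both left and right noetherian. A nonzero module is \emph{fully faithful} if all of its nonzero submodules are faithful.

\begin{defn}\label{def-SLC}
Let $R$ be a noetherian ring. A finitely generated left $R$-module $M$ is \emph{undesirable} if there are prime ideals $Q\subsetneq P$ such that
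\begin{enumerate}
\item $QM=0$;
\item $M_0=\ann_M(P)$ is essential in $M$ and is fully faithful over $R/P$;
\item $M/M_0$ is fully faithful over $R/Q$.
\end{enumerate}
The ring $R$ satisfies the \emph{left strong second layer condition} if it has no undesirable left modules. It satisfies the \emph{left second layer condition} if it has none for which $M_0$ is torsion-free over $R/P$. The right-hand conditions are defined with right modules.
\end{defn}

Undesirable modules are the first of the two alternatives in Jategaonkar's Main Lemma \cite[Theorem~12.1]{GW}. The strong condition holds on both sides for fully bounded noetherian rings, for enveloping algebras of finite-dimensional solvable Lie algebras, and for group algebras of polycyclic-by-finite groups \cite{Jat,GW}. On the other hand, $U(\mathfrak{sl}_2(\mathbb C))$ fails all four conditions. None of these rings separates one condition from another, and this leaves two basic problems.

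\begin{question}\label{Q}
Let $R$ be a noetherian ring.

$(1)$ If $R$ satisfies the right second layer condition, must it satisfy the left one?

$(2)$ If $R$ satisfies the second layer condition, must it satisfy the strong one?
\end{question}

To our knowledge, both have been open since the conditions were introduced in the 1980s. We show that both answers are negative. Throughout, $\kk$ is a field of characteristic $0$. Our rings have the following form.

\begin{construction}\label{const}
Let $B$ be a prime noetherian $\kk$-algebra. Let $z\in B$ be a regular normal element such that every nonzero ideal of $B$ contains a power of $z$. Let $a\in B$ be regular, and suppose that $B/zB$ is a polynomial ring $\Lambda[x]$, where $\Lambda$ is a simple ring with center $\kk$ and $x$ is the image of $a$.

Put $I=Ba$. We study subalgebras $R\subseteq B$ such that $I$ is a two-sided ideal of $R$ and $E=R/I$ is simple and noetherian. We write $\sigma$ for the automorphism of $B$ given by $zb=\sigma(b)z$.
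\end{construction}

Thus $R$ lies between $I$ and its idealizer in $B$. Idealizers were studied systematically by Robson \cite{Rob}, and Stafford \cite{Sta} used them to build noetherian rings with unexpected ideal structure. Stafford and Zhang \cite{SZ} and Rogalski \cite{Rog} showed that graded idealizers can behave differently on the left and on the right. Our starting point is Sierra's geometric explanation of this asymmetry.

\begin{theorem}\label{thm-Sierra}
{\em (Sierra \cite[Theorem~10.2]{Sie})}
Let $X$ be a projective variety over an algebraically closed field, with an automorphism $\sigma$ and a $\sigma$-ample invertible sheaf. Let $Z$ be an integral closed subscheme of infinite order under $\sigma$, and let $S$ be the right idealizer at $Z$ in the twisted homogeneous coordinate ring.

$(1)$ $S$ is right noetherian if and only if each forward $\sigma$-orbit meets $Z$ only finitely often.

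$(2)$ $S$ is left noetherian if $\{\sigma^nZ\}_{n\geq0}$ is \emph{critically transverse}; that is, if for each closed subscheme $Y$ the higher $\Tor$ sheaves of $\OO_{\sigma^nZ}$ and $\OO_Y$ vanish for $n\gg0$. \qed
\end{theorem}

The first condition says that $\Hom$ eventually vanishes along the orbit of $Z$, and the second says that $\Tor$ does. Sierra does not consider second layers. We find that, in the setting of Construction~\ref{const}, the same pair of conditions governs them.

\begin{theorem}\label{ithm-criterion}
{\em (Theorem~\ref{thm-criterion})}
Let $R$ be as in Construction~\ref{const}, and suppose that $R$ is noetherian. Let $N$ range over the finitely generated $B$-modules, on the appropriate side, on which $z$ acts injectively.

$(1)$ $R$ satisfies the left strong second layer condition if and only if, for each $N$, we have $\Hom_B(B/\sigma^{-n}(I),N)=0$ for $n\gg0$.

$(2)$ $R$ satisfies the right strong second layer condition if and only if, for each $N$, we have $\Tor_1^B(N,B/\sigma^{n}(I))=0$ for $n\gg0$.

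$(3)$ The ordinary second layer conditions are characterized in the same way, with ``is zero'' replaced by ``is a torsion $E$-module.''
\end{theorem}

We apply this to differential operators with a logarithmic pole. Let $x=z\,\partial/\partial z$ and $\partial=\partial/\partial y$, and let
\[ U=\kk\ang{z,x}\ \subset\ D=\kk\ang{y,z,\partial,x}. \]
The ring $U$ is the enveloping algebra of the nonabelian two-dimensional Lie algebra, and $D$ is its tensor product with the Weyl algebra. Our main result is:

\begin{theorem}\label{ithm-main}
{\em (Theorem~\ref{thm-sum})}
The following are finitely generated noetherian $\kk$-algebras.

$(1)$ The domain $R_1=\kk+Ux(1-z)$. It satisfies the right strong second layer condition, but it fails the left second layer condition.

$(2)$ The domain
\[ R_2=\kk\ang{\,y+zy^2,\ (1-2zy)\partial+4zx\,}+D\bigl((1+2zy)x-zy^2\partial\bigr). \]
It satisfies the second layer condition on both sides, but it satisfies the strong second layer condition on neither side.

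$(3)$ A prime subring $R_3$ of $M_2(D)$. It satisfies the second layer condition on both sides, and the strong second layer condition on the right only.
\end{theorem}

By taking products we deduce that the left-hand and right-hand behavior of a noetherian ring can be prescribed independently (Corollary~\ref{cor-nine}).

We close the introduction by describing the geometry behind the examples. In each of them, transversality fails because the equation $av=0$ has a solution supported away from the divisor $z=0$. For $R_1$, the solution is the delta function at $z=1$. It is killed by $x(1-z)$ but not by the adjoint operator, which has its factors in the other order. The nonsplit extension responsible for this is essentially the one Musson \cite{Mus} used to find a non-artinian finitely generated essential extension of a simple $U$-module.

For $R_2$, the operator $a$ is a vector field along the fibers of Broughton's polynomial $y+zy^2$ \cite{Bro}, and $E$ is the ring of differential operators on the base. Every fiber is connected and meets $z=0$, except the fiber over $0$, which has a second component disjoint from $z=0$. Transversality therefore fails over a single point of the base. This failure is seen by a torsion $E$-module, but not by any torsion-free one. The ring $R_3$ combines the two mechanisms.

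\section{Definitions}\label{DEFS}

In this section we fix notation and record some elementary facts. Modules are left modules unless we say otherwise. If $N$ is a $B$-module and $b\in B$, we write
\[ K_b(N)=\{v\in N : bv=0\},\qquad \Gamma_b(N)=\bigcup_{m\geq1}K_{b^m}(N). \]
For a right module we put $K_b(N)=\{v : vb=0\}$. The functor $K_b$ is left exact.

An ideal $P$ of a noetherian ring has the \emph{left AR property} if every finitely generated left module $M$ in which $\ann_M(P)$ is essential is killed by a power of $P$. This is one of the standard forms of the Artin--Rees property \cite[Chapter~13]{GW}.

\begin{lemma}\label{lem-AR}
Let $z$ be a normal element of a left noetherian ring $B$. Let $N$ be a finitely generated $B$-module, and let $N'$ be a submodule.

$(1)$ There is some $c$ with $N'\cap z^{n+c}N\subseteq z^nN'$ for all $n\geq0$.

$(2)$ For $n\gg0$, the element $z$ acts injectively on $z^nN$. In particular, if $K_z(N)$ is essential in $N$, then $z^nN=0$ for $n\gg 0$.

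$(3)$ Let $b\in B$. If $K_b(z^nN')$ and $K_b(z^n(N/N'))$ vanish for $n\gg0$, then so does $K_b(z^nN)$.
\end{lemma}
\begin{proof}
Since $z$ is normal, $K_{z^m}(N)$ and $z^mN$ are submodules.

(1) Choose $c$ so that $z^c$ kills $\Gamma_z(N/N')$. If $z^{n+c}v\in N'$, then $z^cv\in N'$.

(2) Apply (1) to $N'=\Gamma_z(N)$, which is killed by a power of $z$.

(3) For $n\gg0$, an element of $K_b(z^{n+c}N)$ maps to zero in $N/N'$. By (1), it lies in $K_b(z^nN')=0$.
\end{proof}

We use Kashiwara's lemma in its simplest form; see \cite[Theorem~1.6.1]{HTT}.

\begin{lemma}\label{lem-Kash}
Let $s,\eta$ be $\kk$-linear operators on a vector space $M$, with $[\eta,s]=1$ and $M=\Gamma_s(M)$. Then $M=\bigoplus_{i\geq0}\eta^iK_s(M)$. For every subspace $W\subseteq K_s(M)$, the kernel of $s$ on $\sum_i\eta^iW$ is $W$. \qed
\end{lemma}

\begin{notation}\label{not-UD}
Let $U=\kk\ang{z,x}$ with $[x,z]=z$. Let $A_1=\kk\ang{y,\partial}$ with $[\partial,y]=1$, and let $D=A_1\otimes_\kk U$. These are noetherian domains, with $\GK U=2$ and $\GK D=4$. The element $z$ is normal, and
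\[ U/zU=\kk[x],\qquad D/zD=A_1[x]. \]
We regard $D$ as a ring of differential operators on $\OO=\kk[y,z]$. If $\eta\in\OO\partial+\OO x$ and $f\in\OO$, then $\eta(f)=[\eta,f]\in\OO$. For $f\in \OO$ the map $\ad f$ is locally nilpotent on $D$, so $\Gamma_f(N)$ is a submodule of any $D$-module $N$. The same holds for $U$ and $f\in\kk[z]$.

Let $*$ be the anti-automorphism of $D$, and of $U$, that fixes $y$ and $z$ and negates $\partial$ and $x$. It turns a right module $N$ into a left module, taking $Nz^n$ to $z^nN$ and $K_b$ to $K_{b^*}$.
\end{notation}

\begin{lemma}\label{lem-zpower}
Every nonzero ideal of $U$, $D$ or $M_2(D)$ contains a power of $z$.
\end{lemma}
\begin{proof}
The eigenspaces of $\ad x$ on $U$ are the spaces $z^l\kk[x]$. So a nonzero ideal of $U$ contains some $z^lp(x)\neq0$. As $[z^lp(x),z]=z^{l+1}(p(x+1)-p(x))$, induction on $\deg p$ shows that it contains a power of $z$. The other two rings are tensor products of $U$ with central simple algebras, so their ideals are extended from $U$.
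\end{proof}

\section{Noetherian idealizer rings}\label{NOETH}

Here we give a criterion for the rings of Construction~\ref{const} to be noetherian, and we describe their ideals.

\begin{assnot}\label{assnot}
Let $B$, $z$, $a$, $I$, $R$, $E$ and $\sigma$ be as in Construction~\ref{const}. Put
\[ P_0=R\cap zB,\qquad R'=aRa^{-1}, \]
where $a^{-1}$ is taken in the Goldie quotient ring of $B$.
\end{assnot}

If $N$ is a left $B$-module, then $K_a(N)$ is an $R$-submodule, because $aR\subseteq Ba$. It is killed by $I$, so it is a left $E$-module.

The inclusion $aR\subseteq Ba$ also shows that $R'\subseteq B$. The ring $R'$ is isomorphic to $R$ and contains $aB=aIa^{-1}$ as an ideal, with $R'/aB\cong E$. Thus $(B^{\op},z,a,(R')^{\op})$ again satisfies the hypotheses of Construction~\ref{const}. In particular, if $N$ is a right $B$-module, then $K_a(N)$ is a right $E$-module through $R'$. \emph{Each statement below about left modules therefore has a right-hand version}, and we prove only the former.

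The first part of the next result is a case of the criteria of Stafford \cite{Sta} and Rogalski \cite{Rog}. The second is the usual Artin--Tate argument.

\begin{proposition}\label{prop-noeth}
Assume Assumption-Notation~\ref{assnot}.

$(1)$ If $K_a(N)$ is finitely generated over $E$ for every finitely generated left $B$-module $N$, then $R$ is left noetherian.

$(2)$ If $R$ is left noetherian, then $B$ is a finitely generated left $R$-module and $\GK R=\GK B$. If in addition $B$ and $E$ are finitely generated algebras, then so is $R$.
\end{proposition}
\begin{proof}
(1) Let $L$ be a left ideal of $R$. Each $Il$ with $l\in L$ is a left ideal of $B$, so $IL=\sum_{i=1}^m Il_i$ for some $l_i\in L$. Thus $IL\subseteq\sum Rl_i$. Since $L/IL$ is an $E$-submodule of $K_a(B/IL)$, it is finitely generated. Hence so is $L$.

(2) As left $R$-modules, $B\cong Ba\subseteq R$. So $B=\sum_{i=1}^sRb_i$, say with $b_1=1$, and the GK-dimensions agree by \cite[Proposition~5.5]{KL}. Let $g_1,\dots,g_m$ generate the algebra $B$, and write $b_ig_j=\sum_l r_{ijl}b_l$ with $r_{ijl}\in R$. Let $R_0\subseteq R$ be generated by the $r_{ijl}$, the $b_ia$, and lifts of finitely many generators of $E$. The space $\sum R_0b_i$ contains $1$ and is stable under right multiplication by the $g_j$, so it is $B$. Then $I=\sum R_0b_ia\subseteq R_0$, and therefore $R_0=R$.
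\end{proof}

\begin{lemma}\label{lem-ideals}
Assume Assumption-Notation~\ref{assnot}.

$(1)$ $P_0=zI$, and $R/P_0=E+x\Lambda[x]$ for an embedding $E\subseteq\Lambda$.

$(2)$ Each $z^nI$ is an ideal of $R$ containing $P_0^n$, and every nonzero ideal of $R$ contains some $z^nI$. Thus $R$ is prime, and every nonzero prime of $R$ contains $P_0$.

$(3)$ Let $N$ be a $B$-module on which $z$ acts injectively. If $v\in N$ is killed by a nonzero ideal of $R$, then $v\in K_a(N)$.
\end{lemma}
\begin{proof}
(1) The image of $I$ in $\Lambda[x]$ is $x\Lambda[x]$. So $R\to\Lambda[x]/(x)=\Lambda$ induces a homomorphism $E\to\Lambda$, which is injective as $E$ is simple. This describes $R/P_0$ and shows that $P_0\subseteq I$. If $ba\in zB$, then $b\in zB$, since $x$ is regular in $\Lambda[x]$. Hence $P_0=zI$.

(2) Clearly $z^nI=Bz^na$ is an ideal of $R$, and $(zI)^n\subseteq z^nI$. Let $J\neq0$ be an ideal of $R$. Then $BaJB$ is a nonzero ideal of $B$, so it contains some $z^n$. Therefore $J\supseteq IJI=BaJBa\supseteq z^nI$. In particular $J$ contains the regular element $z^na$, so $R$ is prime.

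(3) By (2), we have $z^nav=0$ for some $n$.
\end{proof}

\begin{lemma}\label{lem-boundary}
Assume Assumption-Notation~\ref{assnot}, and suppose that $R$ is noetherian. Then every prime ideal of $\bar R=R/P_0$ has the left AR property.
\end{lemma}
\begin{proof}
The ring $\bar R=E+x\Lambda[x]$ contains $\kk[x]$ in its center, and $\mathfrak c=x\Lambda[x]$ is a maximal ideal of $\bar R$. Let $P$ be a nonzero prime of $\bar R$. Then $\mathfrak cP\mathfrak c$ is a nonzero ideal of $\Lambda[x]$. Since $\Lambda$ is central simple, this ideal meets $\kk[x]$ nontrivially. So $P$ contains a monic irreducible polynomial $p\in\kk[x]$.

If $p=x$, then $\mathfrak c^2\subseteq x\bar R\subseteq P$, and so $P=\mathfrak c$. If $p\neq x$, then $x$ is invertible modulo $p$, so $\bar R/p\bar R\cong\Lambda[x]/(p)$. This ring is simple, and so $P=p\bar R$. In both cases $P^2\subseteq p\bar R\subseteq P$. Now apply Lemma~\ref{lem-AR}(2) to the central element $p$.
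\end{proof}

\section{Critical transversality and second layers}\label{CT}

We now characterize the second layer conditions for $R$. The following terminology is adapted from \cite{Sie}.

\begin{defn}\label{def-CT}
Assume Assumption-Notation~\ref{assnot}. We say that $I$ is \emph{left critically transverse} if, for every finitely generated left $B$-module $N$, we have $K_a(z^nN)=0$ for $n\gg0$. We say that $I$ is \emph{left generically transverse} if, for every such $N$, the $E$-module $K_a(z^nN)$ is torsion for $n\gg0$. The right-hand notions are defined using $K_a(Nz^n)$ for right modules $N$.
\end{defn}

By Lemma~\ref{lem-AR}(2), it is enough to test modules on which $z$ acts injectively. We have $az^n=z^n\sigma^{-n}(a)$ and $z^na=\sigma^n(a)z^n$. So for such left and right modules, respectively,
\[ K_a(z^nN)\cong\Hom_B(B/\sigma^{-n}(I),N),\qquad K_a(Nz^n)\cong\Tor_1^B(N,B/\sigma^n(I)). \]
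Theorem~\ref{ithm-criterion} is therefore a restatement of the following result.

\begin{theorem}\label{thm-criterion}
Assume Assumption-Notation~\ref{assnot}, and suppose that $R$ is noetherian.

$(1)$ The following are equivalent:
\begin{itemize}
\item[(a)] $I$ is left critically transverse;
\item[(b)] $P_0$ has the left AR property;
\item[(c)] $R$ satisfies the left strong second layer condition.
\end{itemize}

$(2)$ $I$ is left generically transverse if and only if $R$ satisfies the left second layer condition.

The same statements hold on the right.
\end{theorem}

We need two lemmas. The first passes from $R$-modules to $B$-modules, and the second goes in the other direction.

\begin{lemma}\label{lem-up}
Let $M$ be a finitely generated $R$-module. There is a finitely generated $B$-module $N$ such that, for $n\gg0$, the $R$-module $z^nIM\cap\ann_M(P_0)$ is contained in a homomorphic image of $K_a(z^nN)$.
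\end{lemma}
\begin{proof}
Let $N=I\otimes_RM$, which is finitely generated over $B$. Let $\mu:N\to M$ be the multiplication map. It is $R$-linear, and $\mu(z^nN)=z^nIM$. If $v=\sum u_i\otimes m_i$ and $u\in I$, then
\[ uv=\sum uu_i\otimes m_i=u\otimes\mu(v). \]
Thus $I$ kills $\ker\mu$.

Take $n$ so large that $z$ acts injectively on $z^nN$. Suppose that $v\in z^nN$ and $P_0\mu(v)=0$. Then $IP_0v=0$, so $v\in K_a(z^nN)$ by Lemma~\ref{lem-ideals}(3). The intersection in the statement therefore lies in $\mu(K_a(z^nN))$.
\end{proof}

\begin{lemma}\label{lem-down}
Suppose that $R$ is noetherian. If $I$ is not left critically transverse, then $R$ has an undesirable left module $M$ for the primes $0\subsetneq I$. If $I$ is not left generically transverse, then $M$ may be chosen with $\ann_M(I)$ torsion-free over $E$.
\end{lemma}
\begin{proof}
Call an $E$-module \emph{small} if it is zero (for the first statement) or torsion (for the second). Small modules are closed under submodules, factor modules and extensions. By hypothesis there is a finitely generated $B$-module $N$ such that $K_a(z^nN)$ is not small for any $n$. Since $N$ is noetherian, we may assume that no proper factor of $N$ has this property.

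Let $N'\neq0$ be a $B$-submodule of $N$. The exact sequence
\[ 0\to K_a(N'\cap z^nN)\to K_a(z^nN)\to K_a(z^n(N/N')) \]
shows that $K_a(N'\cap z^nN)$ is not small for $n\gg0$. In particular, $K_a(N')$ is not small. Also $N'\cap z^nN\neq0$ for all $n$, so $z$ acts injectively on $N$ by Lemma~\ref{lem-AR}(2).

Let $T$ be the largest small submodule of $K_a(N)$, and put
\[ M=N/T,\qquad M_0=K_a(N)/T. \]
By Proposition~\ref{prop-noeth}(2), $M$ is a finitely generated $R$-module. The submodule $M_0$ is a nonzero module over the simple ring $E$, so it is fully faithful over $E$. In the second case it is also torsion-free.

Suppose that $v\in N$ and $Jv\subseteq K_a(N)$ for a nonzero ideal $J$ of $R$. Then $IJv=0$, so $v\in K_a(N)$ by Lemma~\ref{lem-ideals}(3). It follows that $M_0=\ann_M(I)$, and that every nonzero submodule of $M/M_0=N/K_a(N)$ is faithful. This factor is nonzero: otherwise $BaB$, and with it a power of $z$, would kill $N$.

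Finally, let $v\in N\smallsetminus K_a(N)$. Then $Rv$ contains the nonzero $B$-submodule $Iv$. Since $K_a(Iv)$ is not small, it is not contained in $T$. So the image of $Rv$ in $M$ meets $M_0$ nontrivially, and $M_0$ is essential.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-criterion}]
We first claim that an undesirable module $M$ is never killed by a power of $P_0$. Let $Q\subsetneq P$ be as in Definition~\ref{def-SLC}, so that $Q=\ann(M)$. If a power of $P_0$ kills $M$, then $P_0\subseteq Q$, and $M$ is an $R/P_0$-module. By Lemma~\ref{lem-boundary}, a power of $P$ kills $M$. Then $P\subseteq Q$, which is absurd. Note also that $P\supseteq P_0$, by Lemma~\ref{lem-ideals}(2).

(1) Assume (a), and let $M$ be finitely generated with $\ann_M(P_0)$ essential. By Lemma~\ref{lem-up}, for $n\gg0$ the submodule $z^nIM$ meets $\ann_M(P_0)$ trivially. Hence $P_0^nM\subseteq z^nIM=0$, and (b) holds.

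Assume (b). In an undesirable module $M$, the submodule $\ann_M(P_0)\supseteq\ann_M(P)$ is essential. So a power of $P_0$ kills $M$, contrary to the claim. This proves (c). The implication (c) $\Rightarrow$ (a) is Lemma~\ref{lem-down}.

(2) Suppose that $I$ is left generically transverse, and let $M$ be undesirable with $M_0=\ann_M(P)$ torsion-free over $R/P$. By the claim, $z^nIM\neq0$ for all $n$. So $M_1=z^nIM\cap M_0$ is nonzero. For $n\gg0$, Lemma~\ref{lem-up} shows that $M_1$ is killed by $I$ and is torsion over $R/I$. As $\ann(M_1)=P$ and $I$ is a maximal ideal, $P=I$. Thus $M_1$ is both torsion and torsion-free over $R/P$, a contradiction. The converse is Lemma~\ref{lem-down}.
\end{proof}

\section{Left-right asymmetry}\label{ASYM}

In this section we answer Question~\ref{Q}(1). We use Notation~\ref{not-UD}.

\begin{theorem}\label{thm-R1}
The ring $R_1=\kk+Ux(1-z)$ is noetherian. It satisfies the right strong second layer condition and fails the left second layer condition.
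\end{theorem}

The main computation is the following lemma, which will also be needed for $D$.

\begin{lemma}\label{lem-x}
Let $(B,\Lambda)$ be $(U,\kk)$ or $(D,A_1)$. Let $h=1+zf$, where $f\in\kk$ in the first case and $f\in\kk[y]$ in the second. Let $N$ be a finitely generated $B$-module.

$(1)$ $K_x(N)$ is a finitely generated $\Lambda$-module.

$(2)$ $K_x(z^nN)=0$ for $n\gg0$.

$(3)$ $K_{hx}(z^nN)=0$ for $n\gg0$.
\end{lemma}
\begin{proof}
Let $W$ be a $\Lambda$-submodule of $K_x(N)$. Then $BW=\sum_{l\geq0}z^lW$, and $x$ acts on $z^lW$ as the scalar $l$. Therefore
\[ K_x(BW)=W,\qquad K_x(zBW)=0. \]
The first equation shows that the ascending chain condition passes from $N$ to $K_x(N)$, which proves (1). Now take $W=K_x(N)$. By Lemma~\ref{lem-AR}(1), we have $W\cap z^nN\subseteq zBW$ for $n\gg0$. So the second equation proves (2).

(3) By (2), for $n\gg0$ the element $x$ acts injectively on $z^n(N/\Gamma_h(N))$. Let $v\in z^nN$ satisfy $hxv=0$. Then $xv\in\Gamma_h(N)$, and so $v\in\Gamma_h(N)$. If $v\neq0$, choose $m\geq1$ minimal with $h^mv=0$. Since $[x,h]=h-1$, we get
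\[ 0=h^mxv=xh^mv-m(h-1)h^{m-1}v=mh^{m-1}v. \]
This contradicts the choice of $m$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-R1}]
Let $h=1-z$ and $a=xh$. The image of $a$ in $U/zU=\kk[x]$ is $x$. By Lemma~\ref{lem-zpower}, Construction~\ref{const} applies with $B=U$ and $E=\Lambda=\kk$.

Let $N$ be a finitely generated left $U$-module. We claim that $K_h(N)$ is finite-dimensional. If $W\subseteq K_h(N)$ is a subspace, then $UW=\kk[x]W$. For $w\in W$ and $p\in\kk[x]$ we have
\[ h\,p(x)w=\bigl(p(x)-p(x-1)\bigr)w. \]
So if $v=\sum_{i=0}^m x^iw_i$ with $w_i\in W$, then $h^mv=m!\,w_m$. It follows that $K_h(UW)=W$. The claim now follows from the ascending chain condition in $N$.

By Lemma~\ref{lem-x}(1), $K_x(N)$ is also finite-dimensional. Hence so are $K_{xh}(N)$ and $K_{hx}(N)$. Since $a^*=-hx$, the kernel of $a$ is finite-dimensional on every finitely generated left or right $U$-module. By Proposition~\ref{prop-noeth}, $R_1$ is noetherian.

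Applying $*$ to Lemma~\ref{lem-x}(3) shows that $I=Ua$ is right critically transverse. On the left, let $N=U/Uh$ and let $v\neq0$ be the class of $1$. Then $av=0$ and $v=z^nv$. So $K_a(z^nN)\neq0$ for all $n$. As $E$ is a field, $I$ is not left generically transverse. Theorem~\ref{thm-criterion} completes the proof.
\end{proof}

The failure on the left is easy to see directly. The $U$-module $N=U/Uh$ is simple, and $K_a(N)=\kk v$. As an $R_1$-module, $N$ is a nonsplit extension of a faithful simple module by the one-dimensional module $R_1/I$.

\section{The second layer condition without the strong condition}\label{STRONG}

We turn to Question~\ref{Q}(2).

\begin{notation}\label{not-Bro}
In $D$, let
\begin{gather*}
h=1+zy,\qquad \pi=yh=y+zy^2,\\
b=(1+2zy)x-zy^2\partial,\qquad \xi=(1-2zy)\partial+4zx.
\end{gather*}
\end{notation}

Direct calculation gives
\begin{equation}\label{eq-values}
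b(y)=-zy^2,\quad b(z)=z(1+2zy),\quad b(h)=zyh,\quad b(\pi)=0,\quad \xi(\pi)=1,
\end{equation}
and
\begin{equation}\label{eq-basis}
\partial=(1+2zy)\xi-4zb,\qquad x=zy^2\xi+(1-2zy)b.
\end{equation}
The vector field $[\xi,b]$ sends $y$ to $2z^2y^2$ and $z$ to $-2z^2(1+2zy)$, so it equals $-2zb$. Thus, computing adjoints as well, we have
\begin{equation}\label{eq-adjoint}
b\xi=(\xi+2z)b,\qquad b^*=-b,\qquad \xi^*=-(\xi+2z).
\end{equation}

Let $A=\kk\ang{\pi,\xi}$. Since $[\xi,\pi]=1$, this is a copy of the Weyl algebra. Since $bA\subseteq Db$, the space $K_b(N)$ is an $A$-module for every $D$-module $N$. By \eqref{eq-basis}, $D$ is generated by $\OO$, $\xi$ and $b$. So for any subspace $W\subseteq K_b(N)$ we have
\begin{equation}\label{eq-span}
DW=\sum_{i\geq0}\xi^i\OO W=\OO AW.
\end{equation}

\begin{theorem}\label{thm-R2}
The ring $R_2=A+Db$ is noetherian and is isomorphic to its opposite. It satisfies the second layer condition on both sides, and the strong second layer condition on neither side.
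\end{theorem}

The theorem will follow from a description of the solutions of $bv=0$.

\begin{proposition}\label{prop-b}
Let $N$ be a finitely generated $D$-module.

$(1)$ $K_b(N)$ is a finitely generated $A$-module.

$(2)$ $K_b(z^nN)\subseteq\Gamma_h(N)$ for $n\gg0$.
\end{proposition}
\begin{proof}
Consider the filtration
\[ 0\subseteq\Gamma_h(N)\subseteq\Gamma_{hz}(N)\subseteq\Gamma_{hzy}(N)\subseteq N. \]
The elements $h$, $z$ and $y$ act locally nilpotently on the first, second and third factors, respectively, and $hzy$ acts injectively on the last. We treat these four types of module in turn. We prove (1) for each type, and for the last three types we prove that $K_b(z^nN)=0$ for $n\gg0$. Then (1) follows in general by left exactness. Also, Lemma~\ref{lem-AR}(3) gives $K_b(z^n(N/\Gamma_h(N)))=0$ for $n\gg0$, which implies (2).

\emph{Case 1: $N=\Gamma_h(N)$.} Here $zy=h-1$ acts bijectively, and hence so does $y$. Thus $K_\pi(N)=K_h(N)$. Let $W=K_b(N)\cap K_h(N)$. By Lemma~\ref{lem-Kash}, $K_b(N)=AW$, so it suffices to show that $W$ is finite-dimensional.

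Let $W'$ be a subspace of $W$. By \eqref{eq-span} and Lemma~\ref{lem-Kash}, $K_\pi(DW')=\OO W'$. Since $zy$ acts as $-1$ on $\OO W'$, we have
\[ \OO W'=W'+\sum_{l\geq1}z^lW'+\sum_{l\geq1}y^lW'. \]
By \eqref{eq-values}, $b$ acts as $-l$ on $z^lW'$ and as $l$ on $y^lW'$. Hence $DW'\cap W=W'$. The ascending chain condition in $N$ shows that $\dim W<\infty$.

\emph{Case 2: $N=\Gamma_z(N)$.} Then $z^nN=0$ for $n\gg0$. For (1), we may filter $N$ and assume that $zN=0$. Now $N$ is a finitely generated $A_1[x]$-module, on which $b$, $\pi$ and $\xi$ act as $x$, $y$ and $\partial$. So $K_b(N)$ is an $A_1[x]$-submodule killed by $x$, and it is finitely generated over $A$.

\emph{Case 3: $N=\Gamma_y(N)$.} Here $h$ acts bijectively, so $K_\pi(N)=K_y(N)$. Call this $U$-module $N_0$. By Lemma~\ref{lem-Kash}, distinct $U$-submodules of $N_0$ generate distinct $D$-submodules of $N$, so $N_0$ is finitely generated over $U$. The same lemma gives $z^nN=\sum_i\partial^iz^nN_0$ and $K_y(z^nN)=z^nN_0$.

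Since $b-x\in Dy$, the operators $b$ and $x$ agree on $N_0$. Applying Lemma~\ref{lem-Kash} to $\pi$ and $\xi$, we obtain
\[ K_b(z^nN)=A\cdot K_x(z^nN_0)\qquad\text{for all } n\geq0. \]
Both assertions now follow from Lemma~\ref{lem-x} for $U$.

\emph{Case 4: $hzy$ acts injectively on $N$.} Let $M=K_b(N)$. We claim that the multiplication map
\[ \mu:\OO\otimes_{\kk[\pi]}M\to N \]
is injective. As $\OO$ is flat over $\kk[\pi]$, the element $\pi$, and hence $y$, acts injectively on the source. Since $zy^2=\pi-y$, an element of $\ker\mu$ may be multiplied by a power of $y$ to put it in the form $\sum_{l=0}^my^l\otimes v_l$ with $v_l\in M$. Applying $b$ to the equation $\sum y^lv_l=0$ gives $-zy\sum l\,y^lv_l=0$. Therefore $\sum l\,y^lv_l=0$, and by repetition $\sum l^jy^lv_l=0$ for all $j\geq0$. The Vandermonde determinant shows that each $y^lv_l=0$. So each $v_l=0$, proving the claim.

Since $\pi\equiv y \pmod z$, we have $\OO=\kk[\pi]\oplus z\OO$. The claim thus gives $\OO M=M\oplus z\OO M$. If $M'$ is an $A$-submodule of $M$, then $\OO M'=M'+z\OO M'$ is a $D$-submodule of $N$ by \eqref{eq-span}, and $\OO M'\cap M=M'$. Hence $M$ is a noetherian $A$-module. Finally, Lemma~\ref{lem-AR}(1) shows that, for $n\gg0$,
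\[ K_b(z^nN)\subseteq M\cap z\OO M=0. \qedhere \]
\end{proof}

The set $\Gamma_h(N)$ cannot be removed from Proposition~\ref{prop-b}(2).

\begin{lemma}\label{lem-far}
There is a cyclic $D$-module $N$ with $K_b(z^nN)\neq0$ for all $n$.
\end{lemma}
\begin{proof}
Let $v\neq 0$ be the class of $z/h$ in the $D$-module $\OO[h^{-1}]/\OO$, and let $N=Dv$. By \eqref{eq-values},
\[ b(z/h)=\frac{z(1+2zy)-z^2y}{h}=z\in\OO, \]
so $bv=0$. Since $hv=0$, we have $v=z^n(-y)^nv\in z^nN$ for all $n$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm-R2}]
The image of $b$ in $D/zD=A_1[x]$ is $x$. The left ideal $I=Db$ is a proper two-sided ideal of $R_2$, so $E=R_2/I\cong A$. Thus Construction~\ref{const} applies with $B=D$ and $a=b$. By Propositions~\ref{prop-b}(1) and~\ref{prop-noeth}, $R_2$ is left noetherian. By \eqref{eq-adjoint},
\[ R_2^*=\kk\ang{\pi,\xi+2z}+bD=bR_2b^{-1}. \]
So $R_2\cong R_2^{\op}$. In particular $R_2$ is noetherian, and it is enough to consider left modules.

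Let $N$ be a finitely generated $D$-module. By Proposition~\ref{prop-b}(2), for $n\gg0$ every element of $K_b(z^nN)$ is killed by a power of $h$, and hence by a power of $\pi\in A$. So $I$ is left generically transverse. By Lemma~\ref{lem-far}, it is not left critically transverse. Now apply Theorem~\ref{thm-criterion}.
\end{proof}

\section{The strong condition on one side only}\label{ONESIDE}

It remains to decide whether the strong condition is symmetric among rings that satisfy the ordinary condition on both sides. We show that it is not. The idea is to couple the equation $bv=0$ to a second equation, in such a way that the solution in Lemma~\ref{lem-far} survives on the left but is obstructed on the right.

We keep Notation~\ref{not-Bro}, and put
\[ x'=x+zy^3,\qquad \partial'=\partial+2y+3zy^2. \]
There is an automorphism of $D$ that fixes $y$ and $z$ and sends $x,\partial$ to $x',\partial'$, namely conjugation by $\exp(y^2+zy^3)$. So Lemma~\ref{lem-x} and its right-hand version remain true with $x',\partial'$ in place of $x,\partial$.

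In $M_2(D)$, define
\[
\ba=\begin{pmatrix} b&zy^2\\0&x'\end{pmatrix},\qquad
\bt=\begin{pmatrix} \pi&1\\0&\partial'\end{pmatrix},\qquad
\bd=\begin{pmatrix} \xi&2zy-1\\0&-y\end{pmatrix},
\]
and
\[
\bt'=\begin{pmatrix} \pi&1+2zy\\0&\partial'\end{pmatrix},\qquad
\bd'=\begin{pmatrix} \xi+2z&-1\\0&-y\end{pmatrix}.
\]

\begin{lemma}\label{lem-matrices}
We have $\ba\bt=\bt'\ba$, $\ \ba\bd=\bd'\ba$, and $[\bd,\bt]=1+4ze_{12}\ba$, where $e_{12}$ is the matrix unit.
\end{lemma}
\begin{proof}
On the diagonal, these follow from \eqref{eq-values}, \eqref{eq-adjoint} and the relations $[x',\partial']=[x',y]=0$ and $[\partial',y]=1$. In the upper right corner, both sides of the first identity equal
\[ (1+2zy)x+2zy^3+3z^2y^4. \]
For the second identity, we use \eqref{eq-basis} and the values $b(zy)=zyh$ and $\xi(zy^2)=2zy$. Both sides equal
\[ (2zy-1)b+2zyh-zy^3. \]
The upper right entry of $[\bd,\bt]$ is
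\[ \xi+(2zy-1)\partial'-\pi(2zy-1)+y=4zx+4z^2y^3=4zx'. \qedhere \]
\end{proof}

\begin{theorem}\label{thm-R3}
The ring $R_3=\kk\ang{\bt,\bd}+M_2(D)\ba$ is prime and noetherian. It satisfies the right strong second layer condition and the left second layer condition, but not the left strong second layer condition.
\end{theorem}
\begin{proof}
The matrix $\ba$ is regular, and its image in $M_2(D)/(z)=M_2(A_1)[x]$ is $x$. By Lemma~\ref{lem-matrices}, $I=M_2(D)\ba$ is an ideal of $R_3$, and $E=R_3/I$ is a nonzero factor of the Weyl algebra. So $E$ is the Weyl algebra, and Construction~\ref{const} applies. By Lemma~\ref{lem-ideals}, $R_3$ is prime.

A finitely generated left $M_2(D)$-module is the module $N^2$ of columns over a finitely generated left $D$-module $N$. Here
\[ K_\ba(N^2)=\{(v_1,v_2)^T : bv_1+zy^2v_2=0,\ x'v_2=0\}. \]
Projection to $v_2$ gives an exact sequence of left $E$-modules
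\begin{equation}\label{eq-left}
0\to K_b(N)\to K_\ba(N^2)\to K_{x'}(N).
\end{equation}
The generators $\bt,\bd$ act as $\pi,\xi$ on the first term and as $\partial',-y$ on the last.

Similarly, a finitely generated right module is the module $N^2$ of rows over a finitely generated right $D$-module $N$. Now
\[ K_\ba(N^2)=\{(w_1,w_2) : w_1b=0,\ w_1zy^2+w_2x'=0\}, \]
and $E$ acts through $\bt'$ and $\bd'$. Projection to $w_1$ gives an exact sequence of right $E$-modules
\begin{equation}\label{eq-right}
0\to K_{x'}(N)\to K_\ba(N^2)\to K_b(N).
\end{equation}
The generators act as $\partial',-y$ on the first term and as $\pi,\xi+2z$ on the last.

By \eqref{eq-adjoint}, applying $*$ to Proposition~\ref{prop-b} gives the same statements for right modules, with $\kk\ang{\pi,\xi+2z}$ in place of $A$. Together with Lemma~\ref{lem-x}(1), this shows that the outer terms of \eqref{eq-left} and \eqref{eq-right} are noetherian $E$-modules. By Proposition~\ref{prop-noeth}, $R_3$ is noetherian.

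Let $N$ be a finitely generated left $D$-module. By \eqref{eq-left} and Lemma~\ref{lem-x}(2), we have $K_\ba(z^nN^2)\cong K_b(z^nN)$ for $n\gg0$. So Proposition~\ref{prop-b}(2) and Lemma~\ref{lem-far} show that $I$ is left generically transverse but not left critically transverse.

Now let $N$ be a finitely generated right $D$-module. By the right-hand versions of Proposition~\ref{prop-b}(2) and Lemma~\ref{lem-x}(3), for $n\gg0$ both of the following hold:
\begin{itemize}
\item[(i)] every element of $K_b(Nz^n)$ is killed by a power of $h$;
\item[(ii)] $x'h$ acts injectively on $Nz^n$.
\end{itemize}
Let $(w_1,w_2)\in K_\ba(N^2z^n)$, and suppose that $w_1\neq0$. Right multiplication by $\bt'$ preserves this kernel and multiplies $w_1$ by $\pi$. By (i), we may therefore assume that $w_1\neq0$ and $w_1\pi=0$. The elements $y$ and $z$ act injectively on elements killed by a power of $h$, so $w_1h=0$. Then
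\[ w_2x'h=-w_1zy^2h=0, \]
and $w_2=0$ by (ii). This forces $w_1zy^2=0$, and so $w_1=0$, a contradiction. Thus $w_1=0$. Then $w_2x'=0$, and (ii) gives $w_2=0$.

We have shown that $I$ is right critically transverse. The result follows from Theorem~\ref{thm-criterion}.
\end{proof}

\section{Conclusion}\label{SUM}

We now assemble the three examples. On a given side, say that a noetherian ring has \emph{level $2$} if it satisfies the strong second layer condition, \emph{level $1$} if it satisfies the second layer condition but not the strong one, and \emph{level $0$} otherwise.

\begin{theorem}\label{thm-sum}
Let $\kk$ be a field of characteristic $0$. The rings $R_1$, $R_2$ and $R_3$ are finitely generated prime noetherian $\kk$-algebras, with the following properties.

$(1)$ $R_1$ is a domain of GK-dimension $2$, with left level $0$ and right level $2$.

$(2)$ $R_2$ is a domain of GK-dimension $4$, with left and right level $1$.

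$(3)$ $R_3$ has GK-dimension $4$, left level $1$ and right level $2$.

$(4)$ The prime ideal $R_1\cap zU$ of $R_1$ has the right AR property but not the left AR property.
\end{theorem}
\begin{proof}
The noetherian property and the levels are given by Theorems~\ref{thm-R1}, \ref{thm-R2} and~\ref{thm-R3}. Finite generation and the GK-dimensions follow from Proposition~\ref{prop-noeth}(2). The ideal in (4) is prime because its factor ring is $\kk[x]$, and the rest of (4) is Theorem~\ref{thm-criterion}(1).
\end{proof}

The dimension in (1) is as small as possible. A finitely generated algebra of GK-dimension less than $2$ has GK-dimension at most $1$, by Bergman's gap theorem \cite[Theorem~2.5]{KL}. It is then PI \cite{SSW}. If it is noetherian, it is therefore fully bounded, and so it has level $2$ on both sides.

\begin{corollary}\label{cor-nine}
For all $i,j\in\{0,1,2\}$, there is a finitely generated semiprime noetherian $\kk$-algebra of finite GK-dimension with left level $i$ and right level $j$.
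\end{corollary}
\begin{proof}
Let $S_0=R_1$, $S_1=R_3$ and $S_2=\kk$. Then $S_i$ has left level $i$ and right level $2$. An undesirable module has prime annihilator, so over a product of two rings it is a module over one of the factors. The level of a product is therefore the minimum of the levels of its factors, and $S_i\times S_j^{\op}$ has the required properties.
\end{proof}

\end{document}
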